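\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\lsw}{\lambda_{SW}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\HMto}{\check{HM}}
\newcommand{\HMfrom}{\widehat{HM}}
\newcommand{\HMbar}{\overline{HM}}
\newcommand{\HMred}{HM^{\mathrm{red}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\df}{def}
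\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[A Sum Formula for $\lambda_{SW}$]{A Sum Formula for the Casson-Seiberg-Witten Invariant along an Arbitrary Separating $3$-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sum formula for the Casson-Seiberg-Witten invariant of an integral homology $S^1\times S^3$ split along any connected separating $3$-manifold. The failure of additivity consists of a pairing in reduced monopole Floer homology and a Maslov index. The result contains Ma's two fiber sum formulae, extends them to all splittings along $T^3$ and $S^1\times S^2$, and leads to a torus surgery formula for all slopes.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{MRS} Mrowka, Ruberman and Saveliev defined an invariant $\lsw(X)$ of an integral homology $S^1\times S^3$, a count of monopoles corrected by an end-periodic index, which is minus the Casson invariant of $Y$ when $X=S^1\times Y$. Ma \cite{Ma1} proved that it is additive under two kinds of fiber sum: along curves that generate $H_1$, and along tori that carry $H_1$, the gluing map exchanging meridian and longitude. He also found a formula for $(1,q)$-surgery on such a torus \cite{Ma2}, and allowed more general gluing maps for the Furuta-Ohta invariant $\lambda_{FO}$ \cite{Ma3}. Lin, Ruberman and Saveliev \cite{LRS} treated splittings along a non-separating rational homology sphere. In dimension three, additivity under connected sum and splicing are the genus $0$ and genus $1$ cases of Lescop's sum formula \cite{Les}, which holds for every separating surface. We prove the corresponding statement in dimension four.

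Let $V$ be a closed connected oriented $3$-manifold with a torsion spin$^c$ structure $\ft$. For a compact connected manifold $K$ with a torsion spin$^c$ structure, let $\T_K$ be the Picard torus of gauge classes of spin$^c$ connections with flat determinant, so that $H_1(\T_K;\Z)=H^1(K;\Z)$. We fix an orientation of $\T_V$. A \emph{piece} bounding $V$ is a smooth compact connected oriented $4$-manifold $M$ with $\partial M=V$ and zero intersection form, together with a torsion spin$^c$ structure extending $\ft$ and an orientation of $\T_M$. It has a restriction map $r_M:\T_M\to\T_V$, a class $\zeta_M=(r_M)_*[\T_M]\in H_*(\T_V)$, and a relative invariant $\psi_M\in\HMfrom(V,\ft)$ in the monopole Floer homology of \cite{KM}, taken over $\Q$.

Pieces $M$ and $N$ bounding $V$ and $-V$ are \emph{complementary} if $X=M\cup N$ is an integral homology $S^1\times S^3$. Every splitting of such an $X$ along a connected separating hypersurface is of this form. The fiber product orientation of the circle $\T_X=\T_M\times_{\T_V}\T_N$ determines the homology orientation $1_X\in H^1(X;\Z)$. A piece $M'$ is a \emph{model of $M$ of degree $d$} if it comes with an affine covering $\pi:\T_M\to\T_{M'}$ of signed degree $d$ such that $r_{M'}\circ\pi=r_M$. For instance, two spin pieces that induce the same spin structure on $V$ are models of each other as soon as $H^1(M;\Z)\cong H^1(M';\Z)$ over $H^1(V;\Z)$.

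\begin{thm}\label{main1}
Let $M$ and $N$ be pieces bounding $V$ and $-V$, with models $M'$ and $N'$ of degrees $d$ and $e$. Suppose that $M,M'$ are both complementary to $N,N'$. Then $\psi_M-d\psi_{M'}$ and $\psi_N-e\psi_{N'}$ lie in reduced Floer homology, and
\begin{multline}\label{sum}
\lsw(M\cup N)-d\,\lsw(M'\cup N)-e\,\lsw(M\cup N')+de\,\lsw(M'\cup N')\\
=\langle\psi_M-d\psi_{M'},\ \psi_N-e\psi_{N'}\rangle-\frac{\tau}{8}.
\end{multline}
\end{thm}

The bracket is the duality pairing between $\HMred(V,\ft)$ and $\HMred(-V,\ft)$. Throughout we absorb into the pairing a sign that depends only on $b_1(M)$, $b_1(V)$ and orientation conventions. The integer $\tau$ is a Maslov index, defined in Section \ref{defect}. In the same section we define the signature defect $\df(X)$ of a generating hypersurface, and put $\tl=\lsw+\frac18\df$. Theorem \ref{main1} follows from a sharper statement in which the second piece is arbitrary.

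\begin{thm}\label{main2}
Let $M'$ be a model of $M$ of degree $d$. There are a class $\delta\in\HMto(V,\ft)$ with $j_*\delta=\psi_M-d\psi_{M'}$, and a linear functional $\kappa$ on $H_*(\T_V;\R)$, such that
\[
\tl(M\cup N)-d\,\tl(M'\cup N)=\langle\delta,\psi_N\rangle+\kappa(\zeta_N)
\]
for every piece $N$ complementary to $M$ and $M'$.
\end{thm}

For the two hypersurfaces considered in \cite{Ma1} this settles every splitting.

\begin{thm}\label{main3}
Let $X=M_1\cup_VM_2$ be an integral homology $S^1\times S^3$, with $V=S^1\times S^2$ or $V=T^3$.
\begin{enumerate}
\item[\upshape(i)] Suppose $1_X|_V\ne0$. Let $N_i$ be the filling of $V$ by $S^1\times D^3$ or $D^2\times T^2$ which kills the same subgroup of $H_1(V)$ as $M_i$, and let $d_i$ be the order of $H_1(M_i,V;\Z)$. Then
\[
\lsw(X)=d_2\,\lsw(M_1\cup N_2)+d_1\,\lsw(N_1\cup M_2)-\frac\tau8,
\]
where the homology orientations restrict to positive multiples of one class on $V$. Moreover $\tau=0$ if $V=S^1\times S^2$, or if $d_1=1$ or $d_2=1$.
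\item[\upshape(ii)] Suppose $1_X|_V=0$, and number the sides so that $M_1$ contains a generating hypersurface. Then $\lsw(M_1\cup N)$ is a linear function of $\zeta_N$, as $N$ ranges over the complementary pieces.
\end{enumerate}
\end{thm}

Both theorems of \cite{Ma1} are instances of (i) with $d_1=d_2=1$. Part (ii) shows that $\lsw$ is unchanged by Gluck twists, and by knot surgery along any torus that maps trivially to $H_1(X)$.

Next let $\mathcal T\subset X$ be a torus with $H_1(\mathcal T;\Z)\to H_1(X;\Z)$ onto. Take the basis $\mu,\lambda,\gamma$ of $H_1(\partial\nu(\mathcal T))$ used in \cite{Ma1}: $\mu$ is the meridian, $\lambda$ is null-homologous in the exterior, and $1_X(\gamma)=1$. Let $X_{p,q,r}$ be the surgery that kills $p\mu+q\lambda+r\gamma$. It is an integral homology $S^1\times S^3$ exactly when $\gcd(p,r)=1$, and we then orient its homology by the class $u_{p,r}$ with $u_{p,r}(\gamma)=p$ and $u_{p,r}(\mu)=-r$. The manifold $X_{0,1,0}$ is stably parallelizable; fix a stable framing. Let $Y_{p,r}\subset X_{0,1,0}$ be a hypersurface dual to $u_{p,r}$ that meets the new $D^2\times T^2$ in $D^2\times S^1$. It inherits a stable framing, and so has a Hirzebruch defect $h(Y_{p,r})=p_1(Z)-3\sigma(Z)$, where $\partial Z=Y_{p,r}$ and $p_1(Z)$ is the relative Pontryagin number.

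\begin{thm}\label{main4}
The number $\lsw(X_{p,q,r})-\frac1{24}h(Y_{p,r})$ is a linear function of $(p,q,r)$.
\end{thm}

The surgeries of \cite{Ma2} are those with $(p,r)=(1,0)$, and there the coefficient of $q$ is identified with a Seiberg-Witten invariant. In the product case Theorem \ref{main4} recovers the computation in \cite{LRS1} for mapping tori of branched covers. For $V=S^1\times\Sigma_g$ we shall see that the pairing in \eqref{sum} vanishes identically if and only if $g\le2$. We do not prove the conjecture $\lsw=-\lambda_{FO}$ of \cite{MRS}. However, Theorem \ref{main3}(i) with $d_1=d_2=1$ matches the excision formula of \cite{Ma3}, so the conjecture is preserved by that operation.

The paper has the following plan. Section \ref{pre} collects background. As in \cite{Ma1}, the proof then has two halves, though we do not use the results of that paper. Section \ref{CIM} compares counts of monopoles on a long neck, using a perturbation on $V$ adapted to $M$. Section \ref{CICT} compares the correction terms by writing them as winding numbers of determinants, and completes the proofs of Theorems \ref{main1} and \ref{main2}. Section \ref{app} deduces Theorems \ref{main3} and \ref{main4} and gives examples.

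\section{Preliminaries}\label{pre}

\subsection{The Casson-Seiberg-Witten Invariant}
Let $X$ be an integral homology $S^1\times S^3$ with a metric and a generic perturbation $d^+\beta$. Let $Y\subset X$ be a generating hypersurface, that is, a connected hypersurface dual to $1_X$. Choose a spin filling $Z$ of $Y$, and attach to it half of the infinite cyclic cover of $X$ to get $Z_+$. By \cite[Theorem A]{MRS},
\[
\lsw(X)=\#\M(X)-w,\qquad w=\ind_\C D^+_\beta(Z_+)+\tfrac18\sigma(Z),
\]
is independent of all choices. Here $\M$ is the blown-up moduli space, so a reducible point of it is a solution of the curvature equation with zero spinor, together with a line in the kernel of its Dirac operator. We call the underlying connection an \emph{abelian solution}.

Let $\xi$ be a closed $1$-form representing $1_X$, and put $D_z^\pm=D^\pm_\beta(X)-\ln z\cdot\xi$. Suppose that $D^+_z$ is invertible for $|z|=1$. Let $\mathbf I$ be the local index form and $\omega$ a primitive of $\mathbf I$ on $X$. The index theorem \cite[Theorem A]{MRS2} states that
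\begin{gather}
\ind D^+_\beta(Z_+)=\int_Z\mathbf I-\int_Y\omega+\int_X\xi\wedge\omega-\frac\eta2,\label{index}\\
\eta=\frac1{\pi i}\int_0^\infty\oint_{|z|=1}\Tr\big(\xi\cdot D_z^+e^{-tD_z^-D_z^+}\big)\frac{dz}{z}\,dt.\label{eta}
\end{gather}

\subsection{Sums and the Signature Defect}\label{defect}
If $M$ is a piece, then $H_2(V;\Q)\to H_2(M;\Q)$ is onto. Hence, in a closed union $W$ of two pieces, the image of the coboundary map $H^1(V;\Q)\to H^2(W;\Q)$ is Lagrangian, and $\sigma(W)=0$.

Fix a metric on $V$, and on each piece a metric that is a product on a collar. Write $\hat A=-p_1/24$ for the Chern-Weil form. By the signature theorem $\int_M\hat A$ is the same for all pieces bounding $V$, and is opposite for those bounding $-V$. Fix a $3$-form on $V$ with this integral, and on each piece a primitive $\omega$ of $\hat A$ that is pulled back from this form on the collar. For a closed cooriented hypersurface $Y\subset W$, put
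\[
\df(Y)=\sigma(Z)+8\int_Z\hat A-8\int_Y\omega .
\]
Here $Z$ is an oriented filling of $Y$, with a metric that agrees near $Y$ with that of $W$ on the negative side. By the signature theorem, $\df(Y)$ is independent of $Z$ and changes sign with the coorientation.

Let $\Sigma\subset V$ be a closed oriented surface bounding hypersurfaces $A,A'$ in two pieces $M,M'$, and $B,B'$ in two pieces $N,N'$ on the other side. We take them to be products on the collars. Choose an oriented filling $F$ of $\Sigma$, and fillings $Z_A$ of $A\cup-F$, $Z_B$ of $F\cup B$, and so on. Then $Z_{AB}=Z_A\cup_FZ_B$ fills $A\cup B$. Define
\[
\tau=\sigma(Z_{AB})-\sigma(Z_{A'B})-\sigma(Z_{AB'})+\sigma(Z_{A'B'}).
\]
By Wall's theorem \cite{Wall}, $\sigma(Z_{AB})-\sigma(Z_A)-\sigma(Z_B)$ is, up to a fixed sign, the Maslov index of the Lagrangians of $H_1(\Sigma;\R)$ killed by $A$, $F$ and $B$. In particular $\tau=0$ if $A$ and $A'$ have the same Lagrangian.

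In Theorem \ref{main1} we take $A$ and $B$ dual to the restrictions of $1_{M\cup N}$, and $A'$ and $B'$ dual to the push-forwards of these classes under the coverings of Picard tori. In Theorem \ref{main3}(i) the four pieces are $M_1,N_1,M_2,N_2$, and we use the unique classes on them that restrict to $1_X|_V$.

\begin{lem}\label{def}
\begin{enumerate}
\item[\upshape(i)] If $X=M\cup N$ is an integral homology $S^1\times S^3$, there is a number $\df(X)$ such that $\df(Y)=n\df(X)$ whenever $Y$ is dual to $n\cdot1_X$. It is unchanged by lengthening the collar of $V$.
\item[\upshape(ii)] For any four pieces, $\df(A\cup B)-\df(A'\cup B)-\df(A\cup B')+\df(A'\cup B')=\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
A connected hypersurface in $X$ either separates or is dual to $\pm1_X$. In the first case we take $Z\subset X$ and get $\df=0$ from Stokes' theorem. Two generating hypersurfaces have lifts that cobound a compact manifold of signature zero in the infinite cyclic cover \cite[proof of Proposition 3.2]{MRS}, so their defects agree by Stokes' theorem again. For the remaining assertions, give $Z_A,Z_B,\dots$ metrics equal to one product metric near $F$. Each integral is then a sum of contributions from the two sides, and a product neck contributes nothing.
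\end{proof}

\subsection{Seiberg-Witten Theory on $3$-Manifolds}\label{SW3}
We recall what we need from \cite{KM}. For an admissible perturbation $\fq$ on $(V,\ft)$, let $C^o,C^s,C^u$ be spanned by the irreducible, boundary-stable and boundary-unstable critical points. The complexes $\check C=C^o\oplus C^s$, $\hat C=C^o\oplus C^u$ and $\bar C=C^s\oplus C^u$ compute the groups in the exact sequence
\[
\HMbar\xrightarrow{\ i_*\ }\HMto\xrightarrow{\ j_*\ }\HMfrom .
\]
The reduced group is $\HMred=\im j_*$. Its duality pairing is induced by the pairing of $\HMto(V)$ with $\HMfrom(-V)$.

Our perturbation will have \emph{no isolated trajectory from a boundary-stable to a boundary-unstable point}, and we state the results under this assumption. Then $C^s$ is a subcomplex of $(\bar C,\bar\partial)$, and the formulae of \cite[Section 22]{KM} become
\begin{equation}\label{diff}
\check\partial(x,y)=(\partial^o_ox,\ \partial^o_sx+\bar\partial y),\qquad
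\hat\partial(x,0)=(\partial^o_ox,0),\qquad j(x,y)=(x,0).
\end{equation}

Attach cylindrical ends to pieces $M$ and $N$ to get $M^*$ and $N^*$. Counting points in zero-dimensional moduli spaces gives chains $n_M^o\in C^o$, $n^s_M\in C^s$, $n^u_M\in C^u$, and functionals $n^o_N,n^s_N,n^u_N$ on the same spaces. Counting points in zero-dimensional spaces of reducibles gives a further chain $\bar n^s_M\in C^s$. The following are the compactness and gluing theorems of \cite[Sections 24--26]{KM}, in particular Lemma 25.3.6 and Propositions 25.3.8, 26.1.4 and 26.1.6. We cap off $S^3$ ends as in \cite[Section 27.4]{KM}. All moduli spaces are assumed regular, and the signs depend only on Betti numbers.
\begin{enumerate}
\item[(F1)] The cycle $(n^o_M,\pm n^u_M)\in\hat C$ represents $\psi_M$. The functional $(n^o_N,\pm n^s_N)$ on $\check C$ represents $\psi_N$.
\item[(F2)] $\partial^o_sn^o_M\pm\bar\partial n^s_M\pm\partial^u_sn^u_M=\pm\bar n^s_M$.
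\item[(F3)] Let $X_T$ be $M\cup N$ with a neck of length $T$. If $\M(X_T)$ is zero-dimensional and has no reducibles for all large $T$, then for such $T$
\[
\#\M(X_T)=\pm n^o_N(n^o_M)\pm n^s_N(n^s_M)\pm n^u_N(n^u_M).
\]
\item[(F4)] Let $\fa_l$, $l\in\Z$, be the critical points on $S^3$, where $\fa_0$ belongs to the first positive eigenvalue. Counting reducibles on $M\setminus B^4$ that start at $\fa_l$ gives a cycle $\bar m_M(\fa_l)\in\bar C$. Along a path of perturbations it changes by $\pm\bar\partial$ of the chain that counts reducibles in the one-parameter family.
\end{enumerate}

\section{Counting Irreducible Monopoles}\label{CIM}

Fix a piece $M$ and a model $M'$ of degree $d$. Put $k=b_1(M)$ and $b=b_1(V)$. A complementary piece $N$ has $b_1(N)=b+1-k$. We write $X=M\cup N$ and $X'=M'\cup N$. The aim of this section is the following comparison.

\begin{prop}\label{count}
There are perturbations on $V$, $M$ and $M'$, a class $\delta$ with $j_*\delta=\psi_M-d\psi_{M'}$, and a linear functional $\kappa_1$, with this property. For every $N$ complementary to $M$ and $M'$, a generic perturbation on $N$, and all large $T$, the spaces $\M(X_T)$ and $\M(X'_T)$ have no reducibles, and
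\[
\#\M(X_T)-d\,\#\M(X'_T)=\langle\delta,\psi_N\rangle+\kappa_1(\zeta_N).
\]
\end{prop}

\subsection{Critical Points on $V$}
As in \cite[Section 35.1]{KM}, we use a perturbation $\fq$ whose potential on the reducible locus is a function $f:\T_V\to\R$ composed with harmonic projection. Let $\varphi_t$ be the downward gradient flow of $f$, and let $W^s_q$ and $W^u_q$ be the stable and unstable manifolds of a critical point $q$. Let $L_\alpha$ be the perturbed Dirac operator at $\alpha\in\T_V$. The reducible critical points in the blow-up are the pairs $q[j]$, where $j\in\Z$ labels the eigenvalues $\cdots<\lambda_{-1}(q)<0<\lambda_0(q)<\cdots$ of $L_q$.

\begin{lem}\label{pert}
There are an admissible perturbation of this kind, a neighborhood $U$ of $r_M(\T_M)$, and numbers $0=\sigma_0<\dots<\sigma_k$, with the following properties.
\begin{enumerate}
\item[\upshape(i)] The function $f$ is perfect and Morse-Smale, and $\varphi_t(\overline U)\subset U$ for $t>0$.
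\item[\upshape(ii)] A Dirac operator on $M^*$ asymptotic to any $L_q$ has $L^2$-index zero.
\item[\upshape(iii)] Let $0\le j\le k$. At the critical points in $U$ we have $\lambda_{j-1}(q)<\sigma_j<\lambda_j(q)$. For $\alpha\in U$ let $E_j(\alpha)\subset L^2_{1/2}(V;S)$ be the space of initial values of solutions of
\[
\dot\phi+L_{\varphi_t(\alpha)}\phi=0,\qquad e^{\sigma_jt}\phi\in L^2_1([0,\infty)\times V).
\]
Then $E_j(\alpha)$ is continuous in $\alpha$, and $E_0/E_j$ is a trivial bundle of rank $j$.
\end{enumerate}
\end{lem}

By excision and the first paragraph of Section \ref{defect}, the index in (ii) depends neither on the connection nor on the piece. So (ii) holds for all pieces bounding $\pm V$, and for the cylinder.

\begin{proof}
Put $\T_0=r_M(\T_M)$. The Dirac family of $V$ over $\T_0$ has zero index in $K^1(\T_0)$, since this group is torsion-free and the family bounds after pulling back to $\T_M$. A self-adjoint Dirac family of zero index becomes invertible after adding a smooth family of self-adjoint smoothing operators \cite[Section 2]{MP}. Say the new family has no spectrum in $(-c,c)$.

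Choose finitely many orthonormal smooth sections of its positive and negative spectral bundles, which have infinite rank. Replace the operator by its compression to their orthogonal complement, and let it act on the sections by distinct nonzero constants in $(-c,c)$. The compression still has no spectrum in $(-c,c)$. By taking enough sections and choosing the signs of the constants, we arrange that the index on $M^*$ is zero, and that at least $k+1$ constants are positive.

Cylinder functions \cite[Section 11.1]{KM} that are quadratic in the spinor near the reducibles realize any finite sum of rank one Hermitian operators built from smooth sections over $\T_V$. So we can approximate this family by a perturbed Dirac family $L_\alpha$. Then on a neighborhood of $\T_0$ there are constants $\sigma_j$ outside the spectrum, with one eigenvalue and a trivial eigenline between consecutive ones.

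Take linear coordinates $(x,y)$ on $\T_V\cong(\R/\Z)^b$ with $\T_0=\{y=0\}$. Let $\overline U$ be a sublevel set of $-\sum\cos2\pi y_i$ inside that neighborhood, or $U=\T_V$ if $\T_0=\T_V$. Let $f_0$ be a Morse-Smale approximation of $-\sum\cos2\pi y_i-\epsilon'\sum\cos2\pi x_i$. For small $\epsilon'$, every $f=\epsilon f_0$ with $\epsilon>0$ satisfies (i). Property (ii) holds in $U$, because $L_\alpha$ is invertible on this connected set. At each remaining critical point we achieve (ii) by moving finitely many eigenvalues across zero, with a quadratic cylinder function supported near that point.

Now take $\epsilon$ small. For $S(t)=L_{\varphi_t(\alpha)}-\sigma_j$ we have $\|\dot S\|=O(\epsilon)$ and
\[
\|\dot\phi+S\phi\|^2=\|\dot\phi\|^2+\|S\phi\|^2-\langle\dot S\phi,\phi\rangle-\langle S(0)\phi(0),\phi(0)\rangle .
\]
By this identity and its analogue for the adjoint, $\partial_t+S$ is uniformly invertible when the positive spectral part of $\phi(0)$ is prescribed. The same is true for nearby weights, so the solutions decay uniformly in $\alpha$. Since $\varphi_t(\alpha)$ is continuous on bounded time intervals, $E_j(\alpha)$ is a continuous family of graphs over the spectral subspaces above $\sigma_j$. Thus $E_0/E_j$ is isomorphic to the sum of the first $j$ positive eigenlines. This proves (iii).

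Finally we add a small generic perturbation that vanishes on the reducibles. This preserves (i)--(iii), and it suffices for admissibility. Indeed, the proofs of \cite[Theorems 12.1.2 and 15.1.1]{KM} pair a nonzero cokernel element with the gradient of a cylinder function. At an irreducible solution that function can be taken to vanish near the reducibles. At a reducible solution the linearization is triangular, and its connection block is onto because $f$ is Morse-Smale. So the cokernel element has a nonzero spinor part, which a function quadratic in the spinor detects.
\end{proof}

Since $f$ is perfect, we identify $\bar C=\bigoplus_jH_*(\T_V;\Q)[j]$. We give $q[j]$ the degree $\ind q+2j$, where $\ind q$ is the Morse index.

On each piece we use a perturbation $d^+(\beta+\chi v_0)$, normalized so as to shift abelian solutions by $\beta+\chi v_0$. Here $\beta$ is a $1$-form supported away from the collar, $v_0$ is a small harmonic $1$-form on $V$, and $\chi$ rises from $0$ to $1$ in the collar, before $\fq$ is switched on. The term $\chi v_0$ translates $r_M$ by $v_0$, and we keep the name $r_M$ for the translated map. We use the same $v_0$ on $M$ and $M'$, and we measure $T$ by the time for which the flow runs.

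\begin{lem}\label{abel}
The abelian solutions on $\R\times V$ are the flow lines of $f$. Those on $M^*$ and $N^*$ with limit $q$ are parametrized by $r_M^{-1}(W^s_q)$ and $r_N^{-1}(W^u_q)$. Those on $X_T$ are parametrized by
\[
\N_T=\{(a,a')\in\T_M\times\T_N:\ \varphi_T(r_Ma)=r_Na'\}.
\]
They are regular when these intersections are transverse.
\end{lem}

\begin{proof}
On the neck, the perturbing term of the curvature equation is the self-dual part of a form $dt\wedge h(t)$ with $h(t)$ harmonic on $V$. Subtract this closed form and $d\beta$ from the curvature. What remains is a closed anti-self-dual $L^2$ form, which is zero because the intersection form vanishes. So the connection is flat on the pieces, up to $\beta$, and flat on each slice, and its class in $\T_V$ follows the flow. The converse is clear. The same argument identifies the kernel of the linearization, and the index then gives the cokernel.
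\end{proof}

We choose the forms $v_0$ generically, so that these intersections are transverse for all $q$ and all integers $T$. The spaces on $M^*$ and $N^*$ have dimensions $k-\ind q$ and $\ind q-k+1$. For generic $\beta$ all blown-up moduli spaces are then regular, also in one-parameter families. Indeed, varying $\beta$ amounts to varying the Dirac operator by Clifford multiplication, so the argument of \cite[Lemma 27.1.1]{KM} applies: a cokernel element vanishes on an open set, and hence everywhere. For $X_T$ and $X'_T$ it is enough to vary $\beta$ on $N$.

A reducible moduli space in the blow-up has the dimension of the abelian one plus $2(\iota-1)$, where $\iota$ is the complex index of the Dirac operator with the weights prescribed by the limits. By Lemma \ref{pert}(ii),
\begin{equation}\label{iota}
\iota=\begin{cases}
j-j'+1&\text{on the cylinder, from $q[j]$ to $p[j']$},\\
-j&\text{on $M^*$, with limit $q[j]$},\\
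j+1&\text{on $N^*$, with limit $q[j]$}.
\end{cases}
\end{equation}
It is oriented by the intersection orientation in Lemma \ref{abel} and the complex orientation in the spinor directions. If $j\ge0>j'$, a nonempty space of trajectories has dimension at least two, so the assumption of Section \ref{SW3} holds.

A solution on $M^*$ with boundary-unstable limit is reducible, and so is a solution on $N^*$ with boundary-stable limit. By \eqref{iota} they are isolated only when $\iota=1$ and the abelian solution is isolated. Each such abelian solution then carries exactly one point. Therefore
\begin{equation}\label{lead}
n^u_M=\pm\zeta_M[-1],\qquad n^s_N(y)=\pm\,y_0\cdot\zeta_N,
\end{equation}
where $y_0$ is the component of $y\in C^s$ in $H_{k-1}(\T_V)[0]$.

Let $S_0\subset\T_V$ be the compact set $\bigcup_{\ind q\ge k-1}W^s_q$, and put $G=r_M^{-1}(S_0)$.

\begin{lem}\label{glue}
For $a\in G$ the Dirac operator $D_a$ on $M^*$ is invertible. Suppose that $(a_n,a_n')\in\N_{T_n}$, $T_n\to\infty$ and $a_n\to a$. Then $a\in G$, and the Dirac operators on $X_{T_n}$ are invertible for large $n$. Their inverses, cut off to any compact subset of $M^*$, converge in norm to the cut-off of $D_a^{-1}$. The cut-offs of $D_a^{-1}$ are continuous on $G$. The same holds for $M'$.
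\end{lem}

\begin{proof}
Consider an abelian solution on $M^*$, $N^*$ or the cylinder that lies in a moduli space of dimension at most one. An $L^2$ harmonic spinor would give a point of a reducible moduli space with $\iota\le0$, and such a space has negative dimension. So the Dirac operator is injective, and it is invertible because its index is zero.

After passing to a subsequence, the flow lines of $(a_n,a'_n)$ converge to a broken line from $r_M(\T_M)$ to $r_N(\T_N)$. By transversality its critical points have index $k$ or $k-1$. Hence $a\in G$, and all the pieces of the limit have invertible Dirac operators. Splice their inverses with slowly varying cutoffs, placed where the flow line is close to a critical point. The result is a two-sided inverse up to an error whose norm tends to zero. This gives invertibility and convergence. The same argument applies to a sequence in $G$.
\end{proof}

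\subsection{Counting Reducibles}
The chain $\bar n^s_M$ involves the Chern classes of an index bundle over $\T_M$, and these can change when $M$ is replaced by a model. We show that the change is a boundary.

\begin{prop}\label{bdry}
The chain $\bar n^s_M-d\,\bar n^s_{M'}$ lies in $\bar\partial C^s$.
\end{prop}

\begin{proof}
\emph{Step 1: a formula for the reducible counts.} Let $K$ be a piece with $b_1(K)\le k$ and $r_K(\T_K)\subset U$. Truncate $K^*$ at a slice where $\fq$ is fully switched on. Let $I_K$ be the index bundle over $\T_K$ of the Dirac operators with boundary condition $E_0$. We claim that, for $0\le l\le k/2$,
\begin{equation}\label{chern}
\bar m_K(\fa_l)=\pm\sum_{i\ge0}(r_K)_*\big(c_i(-I_K)\cap[\T_K]\big)[i+l],
\end{equation}
and that $\bar n^s_K$ is given by the same sum with $l=-1$ and $i\ge1$. This is a relative form of the computation behind the wall-crossing formula \cite{LL}.

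To see it, impose the boundary condition $E_{i+l}$, and allow growth up to that of $\fa_l$ on the $S^3$ end, if there is one. By Lemma \ref{pert}(iii) and excision we get a continuous Fredholm family over $\T_K$, whose index is $I_K$ plus a trivial virtual bundle of rank $1-i$. By the Thom-Porteous formula, the space of kernel lines of a generic approximation represents $c_i(-I_K)\cap[\T_K]$.

Let $q$ be such that $r_K^{-1}(W_q^s)$ has dimension $2i$. There is no kernel over the frontier of this manifold, and every kernel line over it has exactly the limits $\fa_l$ and $q[i+l]$. Otherwise a moduli space of negative dimension would be nonempty. So the coefficient of $q[i+l]$ is the signed number of kernel lines over $r_K^{-1}(W^s_q)$. This number is a degree, and is unchanged by a close approximation. Since $f$ is perfect, the coefficient of $q$ in a homology class is its intersection number with $W^s_q$. The claim follows.

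Suppose that a torus maps affinely to $\T_K$ and $\T_{K'}$, compatibly with restriction. Let $\bc$ denote the first Chern class of the Poincar\'e line bundle. Excision and the families index theorem give, on that torus,
\begin{equation}\label{chdiff}
\ch(I_K)-\ch(I_{K'})=\frac1{24}\int_{K\cup-K'}\bc^4 .
\end{equation}

\emph{Step 2: relations.} For $g=\sum g_i$ with $g_i\in H^{2i}(\T_M;\Q)$, put
\[
\Phi(g)=\sum_i(r_M)_*(g_i\cap[\T_M])[i-1],
\]
an element of $\bar C$ of degree $k-2$. For $v\in H^1(V;\Z)$ put $\mu_v=\frac12\int_Vv\,\bc^2\in H^2(\T_M;\Q)$. Let $J$ be the ideal of $H^{\mathrm{even}}(\T_M;\Q)$ spanned by the products $u\mu_v$ with $u$ of positive degree. We claim that $\Phi(J)\subset\bar\partial C^s$.

Choose loops $\gamma_1,\dots,\gamma_k$ that form a basis of $H_1(M;\Z)/\mathrm{torsion}=H^1(\T_M;\Z)$. Let $u$ be a product of $2m>0$ of them, and let $M_u$ be obtained by surgery on those loops. Its intersection form is zero, because the loops are independent. The connections in $\T_M$ that extend flatly over $M_u$ form a subtorus dual to $\pm u$. This makes $M_u$ a piece with that subtorus as its Picard torus. The manifold $M_u\cup-M$ bounds the trace of the surgery, over which $\bc$ extends. So by \eqref{chdiff} the rational Chern classes of $I_{M_u}$ are restricted from those of $I_M$, and \eqref{chern} reads
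\[
\bar m_{M_u}(\fa_{m-1})=\pm\Phi\big(u\,c(-I_M)\big).
\]

Now move the perturbation on $M_u$ along the path $v_0+sv$, $0\le s\le1$, where $v$ is regarded as a period of $\T_V$. At $s=1$ the restriction map is the same as at $s=0$. The index bundle, however, has changed by the index of a family on $S^1\times V$ twisted by a line bundle of class $\bc\pm[dt]\,v$. That index has Chern character $\pm\mu_v$. Hence (F4) gives
\[
\Phi\big(u\,c(-I_M)(1-e^{\pm\mu_v})\big)=\bar\partial h
\]
for a chain $h$ of degree $k-1$.

For generic $v_0$, the family of restriction maps meets $W^s_q$ only if $\ind q\le b_1(M_u)+1\le k-1$. So every generator $q[j]$ occurring in $h$ has $j\ge0$, that is, $h\in C^s$. Finally, $c(-I_M)$ is a unit, and $1-e^{\pm\mu_v}$ is a unit times $\mu_v$. The arguments of $\Phi$ above therefore span $J$, which proves the claim. These relations resemble the adjunction relation of Ozsv\'ath and Szab\'o \cite{OS}.

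\emph{Step 3.} By Step 1,
\[
\bar n^s_M-d\,\bar n^s_{M'}=\pm\Phi\big(c(-I_M)-\pi^*c(-I_{M'})\big).
\]
Let $W=M\cup-M'$. By \eqref{chdiff} the ratio of the two total Chern classes is $\exp(\pm\frac1{24}\int_W\bc^4)$. It is therefore enough to show that $\int_W\bc^4\in J$.

Choose a Lagrangian complement to the Lagrangian image of the coboundary $\Delta:H^1(V;\Q)\to H^2(W;\Q)$. Decompose $\bc^2=\bc_1+\bc_2$ accordingly, so that $\bc_1=\sum_i\nu_i\otimes\Delta v_i$ with $\nu_i\in H^2(\T_M;\Q)$. Then
\[
\int_W\bc^4=2\int_W\bc_1\bc_2=2\int_W\bc_1\bc^2=\pm4\sum_i\nu_i\,\mu_{v_i}\in J.\qedhere
\]
\end{proof}

\subsection{Counting Irreducibles}
\begin{proof}[Proof of Proposition \ref{count}]
Since $\zeta_M=d\zeta_{M'}$, equation \eqref{lead} gives $n^u_M=d\,n^u_{M'}$. Put $x=n^o_M-d\,n^o_{M'}$. By (F1), $(x,0)$ is a cycle of $\hat C$ representing $\psi_M-d\psi_{M'}$. By (F2) and Proposition \ref{bdry}, there is $y\in C^s$ of degree $k-1$ with $\partial^o_sx+\bar\partial y=0$. By \eqref{diff}, $(x,y)$ is a cycle of $\check C$, and its class $\delta$ satisfies $j_*\delta=\psi_M-d\psi_{M'}$.

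Lemma \ref{glue} shows that there are no reducibles for large $T$. So (F3) applies, and the boundary-unstable terms cancel:
\[
\#\M(X_T)-d\,\#\M(X'_T)=\pm n^o_N(x)\pm n^s_N(n^s_M-d\,n^s_{M'}).
\]
The first term is $\langle\delta,\psi_N\rangle\pm n^s_N(y)$. By \eqref{lead} the terms involving $n^s_N$ are linear in $\zeta_N$.
\end{proof}

\section{Comparing Index Correction Terms}\label{CICT}

We keep the perturbations of Section \ref{CIM}. The second half of the proof is the following statement.

\begin{prop}\label{corr}
There is a linear functional $\kappa_2$ such that, for every $N$ as in Proposition \ref{count} and all large integers $T$,
\[
\tl(X)-d\,\tl(X')=\#\M(X_T)-d\,\#\M(X'_T)+\kappa_2(\zeta_N).
\]
\end{prop}

\subsection{The Correction Term as a Winding Number}
On each piece fix a linear choice of closed $1$-forms representing $H^1(\,\cdot\,;\R)$, pulled back on the collar from harmonic forms on $V$. We use these to write the Picard tori, both of pieces and of their unions, as affine families of connections. Let $W$ be a closed union of two pieces, with a torsion spin$^c$ structure. Consider all operators $D_A^++(\text{compact}):L^2_1\to L^2$, up to gauge transformations based at a point of $V$. They have index zero, and their parameter space retracts onto $\T_W$. Let $\LL_W$ be their determinant line bundle, $\det$ its canonical section, and $\LL_W^\times$ the complement of the zero section.

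We use the connection of Bismut and Freed \cite{BF}. For a smooth family $D$ of twisted Dirac operators on $W$ and $\epsilon>0$, there is a real connection form $\theta^\epsilon$ on $\LL_W^\times$, of period $\pm1$ on the fibers, with
\begin{gather}
{\det}^*\theta^\epsilon=\pm\frac1{2\pi}\Imag\Tr\big(dD\,D^{-1}e^{-\epsilon DD^*}\big)\quad\text{where $D$ is invertible},\label{conn}\\
d\theta^\epsilon=\pm\frac1{2\pi}\Imag\int_0^\epsilon\Tr\big(dD\,e^{-tD^*D}\wedge dD^*e^{-(\epsilon-t)DD^*}\big)\,dt.\label{curv}
\end{gather}
Let $\theta$ be its finite part as $\epsilon\to0$. The curvature theorem of \cite{BF} says that $\pm d\theta$ is the $2$-form component of the integral over $W$ of the families index form. Over $\T_W$ the metric is fixed, and the curvature of the twisting bundle has one leg on $W$ and one on $\T_W$. So this component vanishes. Hence $\theta$ defines a class $\Theta_W\in H^1(\LL_W^\times;\R)$, which extends to the whole parameter space by homotopy. In particular $\LL_W$ is trivial.

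Integrating over $t\ge\epsilon$ in \eqref{eta} gives the complex conjugate of the trace in \eqref{conn}, whose real part is exact. We can therefore fix the sign of $\theta$ so that $-\eta/2$ is the integral of $\det^*\theta$ over the oriented circle of abelian solutions.

\begin{lem}\label{wind}
Give $X$ a regular perturbation as in Section \ref{CIM}, with no reducibles in the blow-up, and let $\N$ be its oriented $1$-manifold of abelian solutions. Let $\xi$ be the chosen representative of $1_X$. Then
\[
\tl(X)=\#\M(X)-\Theta_X(\det|_\N)-\int_X\xi\wedge\omega .
\]
\end{lem}

\begin{proof}
First take a perturbation $d^+\beta$. The index form is $\hat A$ plus a constant multiple of $d\beta\wedge d\beta$. So \eqref{index} gives
\begin{equation}\label{w}
w=\tfrac18\df(X)+\int_X\xi\wedge\omega+\int_\N{\det}^*\theta+o(\beta),
\end{equation}
where $o(\beta)$ denotes a term that is continuous in $\beta$ and vanishes at $\beta=0$. By the curvature theorem on the annulus between $\T_X$ and $\N=\T_X+\beta$, the last integral is $\Theta_X(\det|_\N)+o(\beta)$. Now $w$ and $\Theta_X(\det|_\N)$ lie in fixed cosets of $\Z$, and regular $\beta$ accumulate at zero. So the total error vanishes for small $\beta$, and the lemma holds for such perturbations.

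Join one of them to the given perturbation by a generic path. The abelian solutions sweep out a compact oriented surface, and $\Theta_X(\det|_\N)$ changes by the signed number of zeros of $\det$ on it. The same zeros are the reducible boundary points of the parametrized moduli space. As the Dirac operator is complex linear, the two signs attached to a zero agree up to a universal sign. To determine this sign, note that for perturbations $d^+\beta$ equation \eqref{w} shows that $w$ jumps as $\Theta_X(\det|_\N)$ does. By \cite[Theorem A]{MRS}, so does $\#\M$. Hence $\#\M-\Theta_X(\det|_\N)$ is the same at the two ends of the path.
\end{proof}

\subsection{Excision}
Cut along a slice of the collar of $M$, and of $M'$, that lies before the supports of $\chi$ and $\fq$. Let $\mathcal H=L^2_{1/2}(V;S)$, regarded as a Hilbert bundle over $\T_M$. For $a\in\T_M$ let $K_a,K'_a,H^0_a\subset\mathcal H$ be the spaces of boundary values of harmonic spinors on $M$, on $M'$ and on the mirror image $-M'$, for the connections given by $a$, $\pi(a)$ and $\pi(a)$.

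Let $\mathcal U$ be the space of pairs $(a,H)$ in which $H\subset\mathcal H$ is a closed subspace, the orthogonal projections onto $H$ and $H^0_a$ differ by a compact operator, and the Fredholm map $K_a\oplus H\to\mathcal H$ has index zero. We give it the norm topology, and write $\LL(K,H)$ for the determinant line of this map. If $H$ is the space of boundary values of a manifold attached on the right, then by unique continuation the map has the same kernel and cokernel as the glued Dirac operator. So the two have the same determinant line and the same canonical section. In particular $\LL(K,H^0)=\LL_W$ and $\LL(K',H^0)=\LL_{W'}$, where $W=M\cup-M'$ and $W'=M'\cup-M'$.

We now apply the usual rotation trick. Let $R_s=e^{s\mathbf J}$ be the rotation of $\mathcal H\oplus\mathcal H$ through the angle $s\in[0,\pi/2]$. The projections onto $K_a$ and $K'_a$ differ by a compact operator, so $R_s(K_a\oplus K'_a)$ and $H\oplus H^0_a$ form a Fredholm pair for all $s$. This homotopy gives an isomorphism of line bundles over $\mathcal U$,
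\begin{equation}\label{exc}
\LL(K,H)\otimes\LL_{W'}\cong\LL(K',H)\otimes\LL_W,
\end{equation}
which we fix. It does not involve $N$.

\begin{lem}\label{excision}
Pull \eqref{exc} back along the natural map $\N_T\to\mathcal U$. The resulting isomorphism $\LL_X\otimes\LL_{W'}\cong\LL_{X'}\otimes\LL_W$ carries $\Theta_X+\Theta_{W'}$ to $\Theta_{X'}+\Theta_W$.
\end{lem}

\begin{proof}
The rotation is defined for any family of operators that match near the cut, and the assertion is invariant under homotopies of such families. We may therefore scale the forms $\beta$, and the part of $\fq$ acting on spinors, to zero. Since $r_M-r_N$ is a fibration of $\T_M\times\T_N$ over a torus, we may also contract the path of connections along the neck. This reduces us to a loop in $\T_X$.

Regard the two collars in $X\sqcup W'$ as a single collar carrying a rank two bundle. Let $\vartheta(t)$ rise from $0$ to $1$ on it, and set
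\[
D_s=D_{X\sqcup W'}\pm s\,\vartheta'(t)\,dt\cdot\mathbf J .
\]
For the appropriate sign, the gauge transformation $R_{\pm s\vartheta}$ turns $D_s$ into the Dirac operator with transmission condition $R_s$. So $D_s$ realizes the homotopy above, and $D_{\pi/2}$ is unitarily equivalent to the operator on $X'\sqcup W$.

Consider the curvature \eqref{curv} on the annulus swept out by the loop and by $s$. Each term contains $\partial_sD_s$ or its adjoint, which is supported inside the collar. By finite propagation speed, the trace can be computed on $\R\times V$ up to an error $O(\epsilon^\infty)$. There $R_{\pm s\vartheta}$ conjugates $D_s$ to two copies of one operator. It commutes with $\mathbf J$ and with the derivative of $D_s$ along the loop, which is the same on both copies. So the trace has a factor $\operatorname{tr}\mathbf J=0$. By Stokes' theorem, the integrals of $\theta^\epsilon$ over the two ends of a nowhere zero section differ by $O(\epsilon^\infty)$. Hence their finite parts agree.
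\end{proof}

\begin{proof}[Proof of Proposition \ref{corr}]
Choose nowhere zero sections $s_W$ and $s_{W'}$ of $\LL_W$ and $\LL_{W'}$ over $\T_M$. Let $\mathcal U^*\subset\mathcal U$ be the open set where $H$ is a complement of both $K_a$ and $K'_a$. Define a continuous function $\rho:\mathcal U^*\to\C^*$ by requiring that \eqref{exc} send $\det\otimes s_{W'}$ to $\rho\det\otimes s_W$.

The manifold $\N_T$ covers the corresponding manifold $\N'_T$ of $X'$ with degree $d$. Its projection to $\T_M$ represents $\ell=1_X|_M$. This is the image of $\zeta_N$ under the Gysin map of $r_M$, so it is linear in $\zeta_N$. By Lemma \ref{excision},
\[
\Theta_X(\det|_{\N_T})-d\,\Theta_{X'}(\det|_{\N'_T})=\pm\wind(\rho|_{\N_T})+(s_W^*\Theta_W-s_{W'}^*\Theta_{W'})(\ell).
\]
In the last terms of Lemma \ref{wind} the integrals over $N$ cancel, leaving $\int_M\ell\wedge\omega-\int_{M'}\pi_*\ell\wedge\omega$, which is linear in $\ell$. It remains to show that the winding number is linear in $\zeta_N$ for large $T$.

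For $a\in G$ let $H_\infty(a)$ be the space of boundary values of $L^2$ harmonic spinors on the end of $M^*$. By Lemma \ref{glue}, $(a,H_\infty(a))\in\mathcal U^*$. When a glued operator $D$ is invertible, the projection onto $H$ along $K_a$ is
\[
\phi\longmapsto\phi-\big(D^{-1}(\mathbf 1_+DE\phi)\big)\big|_V .
\]
Here $E$ extends $\phi$ into the collar, and $\mathbf 1_+$ is the characteristic function of the right-hand side. So Lemma \ref{glue} shows that $H_\infty$ is continuous on $G$, and that as $T\to\infty$ the image of $\N_T$ in $\mathcal U$ approaches the graph of $H_\infty$.

Extend the function $\rho_\infty(a)=\rho(a,H_\infty(a))$ to a continuous map from a neighborhood of $G$ to $\C^*$. Since $f$ is Morse-Smale, $S_0$ has arbitrarily small open neighborhoods $O$ built from the dual handles of index at most $b+1-k$. Since $f$ is perfect, inclusion gives
\[
H_{b+1-k}(O)\cong H_{b+1-k}(\T_V).
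\]
Take $O$ so small that $\rho_\infty$ is defined on $r_M^{-1}(O)$. None of these choices involves $N$.

The map $r_N$ misses the unstable manifolds of index less than $k-1$. So for large $T$ the cycle $\varphi_{-T}\,r_N(\T_N)$ lies in $O$, where it represents $\zeta_N$. Its transverse preimage under $r_M$ is the projection of $\N_T$. For large $T$, moreover, $\rho/\rho_\infty$ is uniformly close to $1$ on $\N_T$. Hence $\wind(\rho|_{\N_T})$ is the image of $\zeta_N$ under the linear map
\[
H_{b+1-k}(\T_V)\cong H_{b+1-k}(O)\xrightarrow{\ r_M^!\ }H_1(r_M^{-1}O)\xrightarrow{\ (\rho_\infty)_*\ }H_1(\C^*)=\Z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{main2} and \ref{main1}]
Propositions \ref{count} and \ref{corr} give Theorem \ref{main2}, with $\kappa=\kappa_1+\kappa_2$. Applied on both sides of $V$, it shows that the two differences in Theorem \ref{main1} are reduced classes.

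Subtract $e$ times the formula for $N'$ from the formula for $N$. The functional $\kappa$ drops out, because $\zeta_N=e\zeta_{N'}$. We obtain \eqref{sum} with $\tl$ in place of $\lsw$ and without the last term. The hypersurfaces $A\cup B$, $A'\cup B$, $A\cup B'$ and $A'\cup B'$ are dual to $1$, $d$, $e$ and $de$ times the respective generators. By Lemma \ref{def} the defects contribute $\tau/8$ to the left-hand side.
\end{proof}

\section{Examples}\label{app}

We begin with the hypersurfaces $S^1\times S^2$ and $T^3$.

\begin{lem}\label{nodelta}
Suppose that $V=S^1\times S^2$ and $k\ge1$, or that $V=T^3$ and $k\ge2$. Then $\tl(M\cup N)-d\,\tl(M'\cup N)$ is linear in $\zeta_N$.
\end{lem}

\begin{proof}
In both cases $\HMred(V,\ft)=0$ \cite[Sections 36.1 and 37.2]{KM}. So $\delta=i_*\bar\delta$ for a class $\bar\delta$ of degree $k-1$, and $\langle\delta,\psi_N\rangle$ is a count of reducibles on $N$. A cycle representing $\bar\delta$ has components in the groups $H_{k-1-2j}(\T_V)[j]$. Those with $j>0$ contribute nothing, by Lemma \ref{abel}. The one with $j=0$ contributes a linear term, by \eqref{lead}.

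A component with $j<0$ is possible only for $V=T^3$ and $k=2$, where the chain group is $H_1(\T_V)[0]\oplus H_3(\T_V)[-1]$. Since the Morse differential vanishes, the first summand consists of cycles, and there are no nonzero boundaries in this degree. But $\HMbar(T^3,\ft)$ has rank three in each degree \cite[Section 35.3]{KM}. So every cycle lies in the first summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We use integer coefficients. Since $H^2(X)=0$, the Mayer-Vietoris sequence shows that $H^1(M_1)\oplus H^1(M_2)\to H^1(V)$ is onto with kernel $\Z$, and that $H^2(M_i)$ is torsion-free. When $V=T^3$, the image of $H^1(M_i)$ has rank at most two, because the triple cup product vanishes on it.

(i) Here $H^1(M_i)$ injects into $H^1(V)$. So $b_1(M_i)=1$ for $S^1\times S^2$, and $b_1(M_i)=2$ for $T^3$. The image of $H^1(M_i)$ has index $d_i$ in that of $H^1(N_i)$, and we orient $\T_{N_i}$ so that $\zeta_{M_i}=d_i\zeta_{N_i}$. By Mayer-Vietoris all four unions are integral homology $S^1\times S^3$, and $N_1\cup N_2\cong S^1\times S^3$ has $\lsw=0$. The two images span $H^1(V)$, so $d_1$ and $d_2$ are not both even. Say $d_1$ is odd.

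We claim that $N_1$ is a model of $M_1$ of degree $d_1$. This is clear for $S^1\times S^2$. For $T^3$, since $d_1$ is odd, the four spin structures of $M_1$ restrict either to the four that extend over $N_1$ or to the other four. The latter include the Lie group structure, all of whose spin fillings have signature $8$ modulo $16$. As $\sigma(M_1)=0$, the first alternative holds. The images of $\T_{M_1}$ and $\T_{N_1}$ are thus parallel tori with a common point, so they coincide. Since $r_{N_1}$ is an embedding, the claim follows.

Lemma \ref{nodelta} and $\zeta_{M_2}=d_2\zeta_{N_2}$ now give
\[
\tl(X)-d_1\tl(N_1\cup M_2)=d_2\big(\tl(M_1\cup N_2)-d_1\tl(N_1\cup N_2)\big),
\]
and Lemma \ref{def} turns this into the stated formula.

For $S^1\times S^2$ we take $\Sigma$ to be a union of spheres, so $\tau=0$. For $T^3$ we take parallel copies of a torus $\Sigma_0$. If $d_i=1$, then $\Sigma_0$ bounds hypersurfaces in both $M_i$ and $N_i$, and we use parallel copies of them. Both have as Lagrangian the line $\ker(H_1(V;\R)\to H_1(M_i;\R))$. So again $\tau=0$.

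(ii) Here $H^1(M_1,V)=\Z$, so the fibers of $r_{M_1}$ contain a circle factor of $\T_{M_1}$. Reflection in this factor makes $M_1$ a model of itself of degree $-1$. We have $b_1(M_1)\ge1$, and $b_1(M_1)=4-b_1(M_2)\ge2$ when $V=T^3$. So Lemma \ref{nodelta} shows that $2\tl(M_1\cup N)$ is linear in $\zeta_N$. A fixed hypersurface $Y\subset M_1$ is dual to $\pm1_{M_1\cup N}$, and this sign is linear in $\zeta_N$ because $\ell$ is. Hence $\df(M_1\cup N)=\pm\df(Y)$ is linear too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $M$ be the exterior of $\mathcal T$, and let $M'=D^2\times T^2$ be the filling that kills $\lambda$. By the preceding proof, $M'$ is a model of degree one, and $X_{0,1,0}=M\cup-M'$ is spin. It has signature zero, so it is stably parallelizable.

Let $N$ be the filling that kills $p\mu+q\lambda+r\gamma$. Under $H_2(\T_V)\cong H_1(V)$ the class $\zeta_N$ is this curve, up to a sign which our homology orientations make constant. Also $M'\cup N\cong S^1\times S^3$. By Lemma \ref{nodelta},
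\[
\lsw(X_{p,q,r})+\tfrac18\big(\df(A\cup B)-\df(A'\cup B)\big)
\]
is linear in $(p,q,r)$, where $Y_{p,r}=A\cup-A'$ and $B\subset N$ is a solid torus.

Apply Lemma \ref{def}(ii) with the mirror image $-M'$ as the fourth piece. Since $A$ and $A'$ have the same Lagrangian, the difference of defects equals $\df(Y_{p,r})-\df(A'\cup-A')$. The last term vanishes, because the reflection of the double reverses its sign. If $\omega$ is the Chern-Simons primitive of $\hat A$ given by the stable framing, then $\df=-h/3$. Any other primitive differs from it by a closed form, which changes $\df(Y_{p,r})$ by a linear function of $(p,r)$.
\end{proof}

\begin{exm}
Let $K$ be a knot in an integral homology sphere $Y$, and let $\mathcal T=S^1\times K\subset S^1\times Y$. Then $X_{n,0,1}$ is the mapping torus of a generating deck transformation of the $n$-fold cyclic branched cover. Give $X_{0,1,0}=S^1\times Y_0(K)$ a product framing. We can take $Y_{n,1}$ to be the $n$-fold cyclic cover of $Y_0(K)$, with the pulled-back framing. Passing to the cover of a filling of $Y_0(K)$ over $S^1$ gives
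\[
h(Y_{n,1})=n\,h(Y_0(K))-3\sum_{m=1}^{n-1}\sign^{m/n}(K),
\]
where $\sign^{m/n}$ is the Tristram-Levine signature. Now $(n,0,1)=(n-1)(1,0,0)+(1,0,1)$, and both $X_{1,0,0}$ and $X_{1,0,1}$ are $S^1\times Y$. So Theorem \ref{main4} gives
\[
\lsw(X_{n,0,1})=n\,\lsw(S^1\times Y)-\frac18\sum_{m=1}^{n-1}\sign^{m/n}(K).
\]
This is the formula of \cite{LRS1} and \cite{Ma2}.
\end{exm}

\begin{exm}
Let $V$ be an integral homology sphere, and let $N$ and $N'$ be homology balls, as in a cork twist. The complement $M$ is a model of itself of degree $-1$, and $\Sigma$ is empty. So $\psi_M$ is a reduced class, and
\[
\lsw(M\cup N)-\lsw(M\cup N')=\langle\psi_M,\psi_N-\psi_{N'}\rangle .
\]
\end{exm}

\begin{exm}
Let $V=S^1\times\Sigma_g$. For $g\le2$ its reduced Heegaard Floer homology in the torsion spin$^c$ structure vanishes, by work of Ozsv\'ath and Szab\'o; see \cite[Theorem 1.1]{JM}. By the isomorphism of \cite{KLT}, so does $\HMred(V,\ft)$. Hence the right-hand side of \eqref{sum} is $-\tau/8$ for all pieces and models.

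For $g\ge3$, let $S^3=A\cup B$ be a Heegaard splitting of genus $g$. Obtain $A'$ and $B'$ by Borromean surgeries on three handles of $A$ and on the three dual handles of $B$. The products with $S^1$ are models of degree one, and $\tau=0$. By \cite{Les}, the alternating sum of the four Casson invariants is a nonzero multiple of the contraction of the triple intersection forms of $A\cup-A'$ and $B\cup-B'$. This contraction is nonzero by construction. So the pairing in \eqref{sum} is nonzero, and it cannot be dropped for any $g\ge3$.
\end{exm}

\end{document}
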